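\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sP}{strongly $P$-equivariant}
\newcommand{\Hs}{H^1_{s\text{-}P}(\rn,\rn)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Invertible deformations of tiling spaces]{Invertible deformations and homeomorphisms of tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first cohomology classes of an aperiodic repetitive Delone set of finite local complexity which come from invertible deformations, or equivalently from homeomorphisms of the hull. They are the classes whose Ruelle--Sullivan matrices have positive determinant for all ergodic measures, or negative determinant for all of them. We also prove that homotopy equivalent aperiodic tiling spaces are homeomorphic. We then show that the deformation can be realised by a diffeomorphism in dimension at most three, but not always in dimension five or more.
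\end{abstract}

\maketitle

\section{Introduction}

The first cohomology of a tiling space with values in $\rn$ describes the ways in which tiles can be reshaped. This idea goes back to Sadun and Williams \cite{SW} and to Clark and Sadun \cite{CS}. Kellendonk \cite{K} expressed it by means of functions: a Delone set $P$ is deformed by a map $\varphi:\rn\to\rn$ whose differential is \sP. He showed that the deformation can be undone, and so gives a homeomorphism of hulls, if $d\varphi$ is close enough to the identity. This describes a neighbourhood of one class in $\Hs$, and it leads to the question of which classes altogether belong to invertible deformations.

In dimension one the answer is given by the order on the cohomology group \cite{PS,BH}. In higher dimensions the best result we know of is due to Julien and Sadun \cite{JS}, who treat minimal and uniquely ergodic hulls. There a primitive $\varphi$ of a class $\alpha$ is asymptotic to a single linear map, the Ruelle--Sullivan matrix $C_\mu(\alpha)$, and $\alpha$ is realised exactly when this matrix is invertible. Without unique ergodicity $\varphi$ can be far from linear on all scales, and averaging need not make it injective.

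Our aim is to answer the question with no assumption on the invariant measures. For an aperiodic repetitive $P$ we find that $\alpha$ is realised if and only if
$$\det C_\mu(\alpha)\ \text{ is non-zero and has the same sign for all ergodic }\mu$$
(Theorem~\ref{thm-main}). The proof has two parts. A degree argument shows that the sign condition forces $\varphi$ to be a quasi-isometry. The deformation theory of embeddings then allows us to correct a quasi-isometry, by a local rule, to a bi-Lipschitz homeomorphism.

The second part does not need repetitivity. It implies that every homotopy equivalence between aperiodic tiling spaces of finite local complexity is homotopic to a homeomorphism, namely to a shape change followed by a mutual local derivation (Corollary~\ref{cor-rigid}).

Finally we ask whether the shape change can be a diffeomorphism, as it can in the uniquely ergodic case. This is so for $n\le 3$. For every $n\ge5$ we construct a repetitive example in which the Kirby--Siebenmann invariant excludes both smooth and piecewise linear shape changes (Theorem~\ref{thm-exotic}). For $n=4$ we obtain a bi-Lipschitz shape change, but we do not decide whether it can be made smooth.

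\section{Preliminaries}

\subsection{Pattern spaces}
By a \emph{pattern} we mean a Delone set $P\subset\rn$ of finite local complexity. We write $B_r[P]=P\cap B(0,r)$ and call $B_r[P-x]$ the $r$-patch of $P$ at $x$. Finite local complexity means that for each $r$ only finitely many $r$-patches occur at points of $P$. In particular $P-P$ is closed and discrete.

Two patterns are close if they agree on a large ball after a small translation. The hull $\Om_P$ is the closure of $\{P-x: x\in\rn\}$, and $\Xi_P=\{\omega\in\Om_P:0\in\omega\}$ is its canonical transversal. Both are compact, $\Xi_P$ is totally disconnected, and $\Om_P$ is locally the product of a clopen subset of $\Xi_P$ with a ball \cite[\S2.1]{K}. We call $P$ \emph{aperiodic} if no element of $\Om_P$ has a non-zero period. It is \emph{repetitive} if each of its patches occurs at a relatively dense set of places, that is, if $\Om_P$ is minimal. The following two facts are standard.

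\begin{lemma}\label{lem-sep}
Let $P$ be aperiodic. For every $R$ there is an $r$ such that distinct points of $P$ at distance at most $R$ have distinct $r$-patches.
\end{lemma}
\begin{proof}
Otherwise one of the finitely many $h\in P-P$ with $0<|h|\le R$ satisfies $B_k[P-p_k]=B_k[P-p_k-h]$ for infinitely many $k$ and suitable $p_k\in P$. A limit point of the $P-p_k$ has period $h$.
\end{proof}

\begin{lemma}\label{lem-lift}
If $X$ is compact and $H_t:X\to\Om_P$ is a homotopy, then $H_t=H_0-s(\cdot,t)$ for a continuous $s:X\times[0,1]\to\rn$ with $s(\cdot,0)=0$.
\end{lemma}
\begin{proof}
Subdivide $[0,1]$ so finely that each piece of each path $t\mapsto H_t(x)$ lies in a product chart. On such a piece the transversal coordinate is constant. Add up the displacements in the ball coordinate.
\end{proof}

In particular the path components of $\Om_P$ are its orbits.

\subsection{Shape maps and their classes}
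A function on $\rn$, or on a subset of it, is \emph{\sP} if for some $r$ its value at $x$ depends only on $B_r[P-x]$. A continuous \sP\ function on $\rn$ is of the form $x\mapsto\eta(P-x)$ with $\eta$ continuous on $\Om_P$, and so is bounded. A set is \emph{locally derivable} from $P$ if its indicator function is \sP.

\begin{defn}
A continuous map $\varphi:\rn\to\rn$ is a \emph{shape map} for $P$ if for every $s$ there is an $r$ such that $B_r[P-x]=B_r[P-y]$ implies
$$\varphi(x+h)-\varphi(x)=\varphi(y+h)-\varphi(y)\qquad\text{for all }|h|\le s.$$
A \emph{shape change} is a shape map $\psi$ which is a homeomorphism. It is \emph{invertible} if $\psi^{-1}$ is a shape map for $\psi(P)$.
\end{defn}

A smooth $\varphi$ is a shape map exactly when $d\varphi$ is \sP, and it is then Lipschitz. Mollifying a shape map changes it by a \sP\ function. So the group $\Hs\cong\check H^1(\Om_P,\rn)$ of \cite{KP,K} is the space of shape maps modulo continuous \sP\ functions. We write $[\varphi]$ for the class of $\varphi$.

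For $\omega\in\Om_P$ put $\varphi_\omega(h)=\varphi(x+h)-\varphi(x)$, where $P-x$ agrees with $\omega$ on a large enough ball. This is continuous in $(\omega,h)$. For an invariant probability measure $\mu$ on $\Om_P$ and a smooth $\varphi$, the \emph{Ruelle--Sullivan matrix} \cite{KP}
$$C_\mu([\varphi])=\int_{\Om_P}D\varphi_\omega(0)\,d\mu(\omega)$$
depends only on the class.

We call $\varphi$ \emph{quasi-isometric} if there are $L\ge1$ and $C\geq 0$ such that
\begin{equation}\label{eq-qi}
L^{-1}|x-y|-C\le|\varphi(x)-\varphi(y)|\le L|x-y|+C\qquad(x,y\in\rn).
\end{equation}
This too depends only on the class. The upper bound holds for every shape map.

A shape change $\psi$ is quasi-isometric. Indeed, by finite local complexity $\epsilon=\inf_{|x-y|=1}|\psi(x)-\psi(y)|$ is positive. Hence $B(\psi(x),\epsilon)\subset\psi(B(x,1))$, and subdividing a segment gives $|x-y|\le\epsilon^{-1}|\psi(x)-\psi(y)|+1$. It follows that $\psi(P)$ is a pattern. Each $\psi_\omega$ is injective and proper, hence a homeomorphism of $\rn$. We obtain a continuous map
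$$\Phi_\psi:\Om_P\to\Om_{\psi(P)},\qquad \Phi_\psi(\omega)=\psi_\omega(\omega),$$
which satisfies $\Phi_\psi(\omega-x)=\Phi_\psi(\omega)-\psi_\omega(x)$ and preserves the canonical transversals (compare \cite[Thm.~4.8]{K}).

If $\psi$ is invertible, then $\Phi_\psi$ is a homeomorphism with inverse $\Phi_{\psi^{-1}}$, and the last formula shows that $\psi(P)$ is aperiodic if $P$ is. In that case $P$ and $\psi(P)$ are also deformations of each other in the sense of \cite[Def.~4.5]{K}, since a shape map can be smoothed without changing its values on the pattern \cite[Lemma~2.6]{K}.

\subsection{The class of a continuous map}\label{sec-class}
We recall the invariant of Julien and Sadun \cite{JS} (see also \cite{RS}) in a form suited to our purpose. Let $P,P'$ be aperiodic patterns and let $H:\Om_P\to\Om_{P'}$ be continuous. Lemma~\ref{lem-lift}, applied to $H(\omega-tx)$, gives a unique continuous function $c_H$ with
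$$H(\omega-x)=H(\omega)-c_H(\omega,x).$$
It satisfies $c_H(\omega,x+y)=c_H(\omega,x)+c_H(\omega-x,y)$. Hence $|c_H(\omega,x)|\le C(|x|+1)$ for some $C$.

Since $\Xi_P$ is totally disconnected, there is a continuous $\sigma:\Xi_P\to\rn$ with $\sigma(\omega)\in H(\omega)$. For $p\in P$ put
\begin{equation}\label{eq-q}
q(p)=c_H(P,p)+\sigma(P-p)\in H(P).
\end{equation}
For fixed $h$, the difference $q(p+h)-q(p)$ is the value at $P-p$ of a continuous function from $\{\omega\in\Xi_P:h\in\omega\}$ to the discrete set $P'-P'$. It therefore depends only on a patch at $p$.

Take a bump function $\chi\geq0$ with large support and put $\chi_p(x)=\chi(x-p)/\sum_{p'\in P}\chi(x-p')$. Then $\varphi_H=\sum_p\chi_p\,q(p)$ is a shape map, and
\begin{equation}\label{eq-s}
\varphi_H(x)=c_H(P,x)+s(P-x)
\end{equation}
for a continuous $s:\Om_P\to\rn$. We define $[H]=[\varphi_H]$. Another choice of $\sigma$ changes $q$ by a \sP\ function, again because $P'-P'$ is discrete. By Lemma~\ref{lem-lift} homotopic maps have the same class. Taking $\sigma=0$ shows that $[\Phi_\psi]=[\psi]$ for an invertible shape change $\psi$.

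\subsection{Results on manifolds}
We use three groups of known results. The first is the deformation theorem of \v Cernavski\u\i\ and Edwards--Kirby, with Sullivan's Lipschitz version.

\begin{thm}[{\cite[Thm.~5.1]{EK}, \cite{Su}, \cite[\S3]{TV}}]\label{thm-EK}
Let $K\subset U\subset\rn$ with $K$ compact and $U$ open, and let $\epsilon>0$. There is a $\delta>0$ such that every embedding $h:U\to\rn$ with $|h-\id|<\delta$ agrees on $K$ with a homeomorphism $\bar h$ of $\rn$ which satisfies $|\bar h-\id|<\epsilon$ and is isotopic to $\id$ with compact support in $U$. If $h$ is locally bi-Lipschitz, then $\bar h$ can be chosen locally bi-Lipschitz.
\end{thm}

\begin{thm}[\cite{Mo,Mu}, see also \cite{Hat,Pa}]\label{thm-Moise}
Let $n\le3$ and let $U\subset\rn$ be open. An embedding $U\to\rn$ which is a smooth embedding near a relatively closed set $K$ is a uniform limit of smooth embeddings which agree with it near $K$.
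\end{thm}

\begin{thm}[{\cite[Essays I, IV, V]{KS}, \cite{SS}}]\label{thm-KS}
Let $M$ be a smooth manifold without boundary of dimension at least $5$, and let $K\subset M$ be closed.
\begin{enumerate}
\item The smooth structures $\Theta$ on $M$ which agree with the given one near $K$ are classified, up to isotopy fixed near $K$, by the homotopy classes of maps $M\to \mathrm{Top}/\mathrm O$ which are constant near $K$. The given structure corresponds to the constant map. The classification is natural for open inclusions and coverings.
\item The map $\mathrm{Top}/\mathrm O\to\mathrm{Top}/\mathrm{PL}\simeq K(\Z/2,3)$ is an isomorphism on $\pi_3$. It assigns to $\Theta$ a class $\kappa(\Theta)\in H^3(M,K;\Z/2)$.
\item Let $K=\emptyset$. If $\id:M\to M_\Theta$ is isotopic to a homeomorphism which is piecewise linear for Whitehead triangulations, then $\kappa(\Theta)=0$. This is the case whenever $\id:M\to M_\Theta$ is a $C^\infty$ map, even one with critical points.
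\end{enumerate}
\end{thm}

The last sentence is the theorem of Scharlemann and Siebenmann. We need it only to exclude smooth shape changes which are not diffeomorphisms.

\section{The first cohomology and invertible deformations}

\subsection{The results of Kellendonk and of Julien and Sadun}
In our terminology the earlier results read as follows.

\begin{thm}[{\cite[Cor.~4.19]{K}}]
For every pattern $P$ there is an $\epsilon>0$ such that each differentiable shape map with $\|d(\varphi-\id)\|_\infty<\epsilon$ is an invertible shape change.
\end{thm}

\begin{thm}[{\cite[Thms.~1.1, 1.4, 1.5]{JS}}]\label{thm-JS}
Let $P$ be aperiodic and repetitive, and suppose that $\Om_P$ has a unique invariant probability measure $\mu$. Then $\alpha$ is the class of a homeomorphism onto a tiling space of finite local complexity if and only if $C_\mu(\alpha)$ is invertible. Every such homeomorphism is composed of a map homotopic to the identity, a smooth shape change and a mutual local derivation.
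\end{thm}

\subsection{The general criterion}
Our main result is the following.

\begin{thm}\label{thm-main}
Let $P\subset\rn$ be an aperiodic pattern and let $\alpha=[\varphi]\in\Hs$. Consider the following statements.
\begin{enumerate}
\item $\alpha$ contains an invertible bi-Lipschitz shape change.
\item $\alpha$ is the class of a homeomorphism from $\Om_P$ onto the hull of an aperiodic pattern.
\item $\alpha$ is the class of a homotopy equivalence from $\Om_P$ to such a hull.
\item $\varphi$ is quasi-isometric.
\item Either $\det C_\mu(\alpha)>0$ for all ergodic $\mu$, or $\det C_\mu(\alpha)<0$ for all ergodic $\mu$.
\end{enumerate}
Then {\rm(1)--(4)} are equivalent and imply {\rm(5)}. If $P$ is repetitive, all five are equivalent. If $n\le3$, the shape change in {\rm(1)} can be chosen to be a diffeomorphism.
\end{thm}

A topological conjugacy $F$ between hulls is a \emph{mutual local derivation} if, for $F$ and for $F^{-1}$, each patch of the image is determined by a sufficiently large patch of the argument at the same place.

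\begin{cor}\label{cor-rigid}
Let $P,P'$ be aperiodic patterns. Every homotopy equivalence $H:\Om_P\to\Om_{P'}$ is homotopic to a homeomorphism $F\circ\Phi_\psi$, where $\psi$ is an invertible bi-Lipschitz shape change and $F$ is a mutual local derivation. If $n\le3$, then $\psi$ can be chosen to be a diffeomorphism.
\end{cor}

If $H$ is itself a homeomorphism, it follows that $H=F\circ\Phi_\psi\circ\tau$ with $\tau$ a homeomorphism homotopic to the identity. So the decomposition in Theorem~\ref{thm-JS} needs neither minimality nor unique ergodicity, provided that bi-Lipschitz shape changes are allowed. This proviso cannot be dropped.

\begin{thm}\label{thm-exotic}
For every $n\ge5$ there are an aperiodic repetitive pattern $P\subset\rn$ and a class $\alpha$ which satisfies {\rm(1)--(5)} but contains no shape change that is $C^\infty$ or piecewise linear.
\end{thm}

\section{Shape maps at large scale}

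In this section $\varphi$ is a smooth shape map with Lipschitz constant $L$, and $\alpha=[\varphi]$. Put
$$\varphi_{x,\lambda}(v)=\lambda^{-1}\big(\varphi(x+\lambda v)-\varphi(x)\big).$$
A \emph{blow-down} of $\varphi$ is a locally uniform limit of a sequence $\varphi_{x_k,\lambda_k}$ with $\lambda_k\to\infty$. By the Arzel\`a--Ascoli theorem every such sequence has a convergent subsequence. Along it the Jacobian determinants converge weak-$*$ to that of the limit \cite{Re}. Let $J(\omega)=\det D\varphi_\omega(0)$, a continuous function on $\Om_P$.

The identity in the next lemma is the multiplicativity of the Ruelle--Sullivan map \cite{KP}.

\begin{lemma}\label{lem-linear}
If $\mu$ is ergodic, then the linear map $C_\mu(\alpha)$ is a blow-down of $\varphi$, and $\det C_\mu(\alpha)=\int J\,d\mu$.
\end{lemma}
\begin{proof}
Apply the mean ergodic theorem and pass to a subsequence which converges almost everywhere. We find $\omega$ and $\lambda_k\to\infty$ such that, for every rational cube $Q$, the averages of $D\varphi_\omega$ and $\det D\varphi_\omega$ over $\lambda_kQ$ tend to $C_\mu(\alpha)$ and $\int J\,d\mu$. So $\lambda_k^{-1}\varphi_\omega(\lambda_k\,\cdot)$ converges to $C_\mu(\alpha)$, and the weak continuity of the Jacobian gives the identity. The limit is a blow-down of $\varphi$ because every patch of $\omega$ occurs in $P$.
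\end{proof}

We write $\deg(f,U,y)$ for the Brouwer degree of $f$ on a bounded open set $U$ at a point $y\notin f(\partial U)$.

\begin{lemma}\label{lem-qr}
Suppose that $\det C_\mu(\alpha)>0$ for all ergodic $\mu$. Then every blow-down $f$ has discrete fibres, and $\deg(f,U,y)\ge\#(f^{-1}(y)\cap U)$ whenever the degree is defined.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-linear} and ergodic decomposition, $\int J\,d\mu>0$ for all invariant probability measures. These form a compact set, so the integrals are at least some $c>0$. Normalised Lebesgue measures on growing cubes in orbits accumulate only at invariant measures. Hence $\det Df\ge c$ almost everywhere.

For $n=1$ this proves the claim. For $n\ge2$ we get $\|Df\|^n\le (L^n/c)\det Df$, so $f$ is a non-constant quasiregular map. By Reshetnyak's theorem \cite[I.4.1, I.4.5]{Ri} it is discrete, open and sense-preserving. In particular all its local indices are at least $1$.
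\end{proof}

The map $\varphi$ itself may fold. The next lemma says that it does so only on a bounded scale.

\begin{lemma}\label{lem-pos}
Under the same assumption there is an $r_0>0$ such that $\deg(\varphi,U,y)\ge0$ whenever $U$ is bounded and open and $\dist(y,\varphi(\partial U))\ge r_0$.
\end{lemma}
\begin{proof}
Suppose that $\deg(\varphi,U_k,y_k)<0$ and $\dist(y_k,\varphi(\partial U_k))\ge k$ for all $k$. By excision and additivity, some component $W_k$ of $U_k\cap\varphi^{-1}(B(y_k,k))$ has negative degree at $y_k$. On $\partial W_k$ we have $|\varphi-y_k|=k$.

Choose $x_k\in W_k$ with $\varphi(x_k)=y_k$, and put $\lambda_k=\sup_{x\in W_k}|x-x_k|\ge k/L$. After passing to a subsequence, $\varphi_k=\varphi_{x_k,\lambda_k}$ tends to a blow-down $f$ and $k/\lambda_k$ tends to some $s\in[0,L]$. The set $W_k'=\lambda_k^{-1}(W_k-x_k)$ is connected, contains $0$, lies in the closed unit ball and comes arbitrarily close to the unit sphere. On it $|\varphi_k|<k/\lambda_k$.

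If $s=0$, then $f$ has a zero on every sphere about $0$ of radius less than $1$. This contradicts discreteness. If $s>0$, then $|f-\varphi_k|<|\varphi_k|$ on $\partial W_k'$ for large $k$. Hence $\deg(f,W_k',0)<0$, which contradicts Lemma~\ref{lem-qr}.
\end{proof}

\begin{thm}\label{thm-sign}
If $\varphi$ is quasi-isometric, then condition {\rm(5)} of Theorem~\ref{thm-main} holds. If $P$ is repetitive, the converse is true.
\end{thm}
\begin{proof}
A quasi-isometric $\varphi$ is proper and so has a degree $d$. Let $\mu$ be ergodic and let $\varphi_{x_k,\lambda_k}\to C_\mu(\alpha)$. By \eqref{eq-qi} the limit is invertible, and for large $k$ all zeros of $\varphi_{x_k,\lambda_k}$ lie in $B(0,1)$. Comparing degrees on this ball gives $d=\operatorname{sign}\det C_\mu(\alpha)$. This proves (5).

Conversely, let $P$ be repetitive and assume (5). After composing $\varphi$ with a reflection we may assume that the sign is positive. Suppose that $\varphi$ is not quasi-isometric. Then there are points with
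$$|\varphi(x_k)-\varphi(x_k')|<k^{-1}|x_k-x_k'|-k .$$
Blowing down at $x_k$ with $\lambda_k=|x_k-x_k'|$ gives a map $f$ which vanishes at $0$ and at a unit vector. By Lemma~\ref{lem-qr} there is a $t>1$ such that $f$ has no zero on $\partial B(0,t)$, and $\deg(f,B(0,t),0)\ge2$. Fix a large $k$ and put $x=x_k$ and $\rho=t\lambda_k$. Then
\begin{equation}\label{eq-two}
\deg(\varphi,B(x,\rho),\varphi(x))\ge2,\qquad \dist\big(\varphi(x),\varphi(\partial B(x,\rho))\big)\ge r_0 .
\end{equation}
These properties depend only on a patch at $x$. By repetitivity they hold, with the same $\rho$, for a relatively dense set of points $x$.

By Lemma~\ref{lem-linear} some sequence $\varphi_{z_i,\nu_i}$ with $\nu_i\to\infty$ converges to a linear map of positive determinant. Moving the $z_i$ by bounded amounts does not change the limit, so we may assume that they satisfy \eqref{eq-two}. For large $i$ we have $\deg(\varphi,B(z_i,\nu_i),\varphi(z_i))=1$, and $\varphi(\partial B(z_i,\nu_i))$ is at distance at least $r_0$ from $\varphi(z_i)$. Hence the degree of $\varphi$ at $\varphi(z_i)$ on the annulus $B(z_i,\nu_i)\setminus\overline{B(z_i,\rho)}$ is negative. This contradicts Lemma~\ref{lem-pos}.
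\end{proof}

\section{Construction of invertible shape changes}

\subsection{Correcting a quasi-isometry}
On a large scale a quasi-isometric map is locally close to bi-Lipschitz homeomorphisms. We glue these in a bounded number of steps, in the manner of \cite{Su,TV}. Equivariance comes from a marker argument of the kind introduced by Krieger \cite{Kr}.

\begin{thm}\label{thm-glue}
Let $P$ be aperiodic and let $\varphi$ be a quasi-isometric shape map. Then $[\varphi]$ contains a bi-Lipschitz shape change. If $n\le3$, it contains one which is a diffeomorphism.
\end{thm}
\begin{proof}
Let $L$ be as in \eqref{eq-qi}. Let $m=m(n)$ be the largest cardinality of a subset of a closed ball of radius $20$ whose points have mutual distances at least $1$.

\emph{Step 1: an extension property.} We claim that for each $\epsilon>0$ there is a $\delta(\epsilon)\in(0,\epsilon/2]$, depending only on $\epsilon$, $n$ and $L$, with the following property. Let $f$ be an $L$-bi-Lipschitz homeomorphism of $\rn$ and let $K\subset\overline{B(z,4)}$ be compact, possibly empty. Let $g$ be a locally bi-Lipschitz embedding of the open $\frac1m$-neighbourhood of $K$ with $|g-f|<2\delta(\epsilon)$. Then there is a locally bi-Lipschitz embedding $g'$ of $B(z,4)$ with
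$$g'=g\ \text{ on }K\cap B(z,4),\qquad |g'-f|<\epsilon/2 .$$
If $n\le3$ and $g$ is a smooth embedding, then $g'$ can be chosen to be one too.

To see this, take $z=0$ and fix a grid of closed cubes of diameter less than $\frac1{4m}$. Let $K^*$ be the union of the cubes within distance $\frac1{4m}$ of $K$. Then $K^*$ is a neighbourhood of $K$, and $g$ is defined on the open $\frac1{2m}$-neighbourhood $U^*$ of $K^*$. Only finitely many pairs $(K^*,U^*)$ occur. So one $\delta$ in Theorem~\ref{thm-EK} serves for all of them, with tolerance $\epsilon/(4L)$. Apply that theorem to $h=f^{-1}g$, which satisfies $|h-\id|<2L\delta(\epsilon)$, and put $g'=f\bar h$. In the smooth case apply Theorem~\ref{thm-Moise} to $g'$, with error less than $\epsilon/4$.

\emph{Step 2: the scale.} Put $\epsilon_m=1/(10L)$ and $\epsilon_{i-1}=\delta(\epsilon_i)$ for $i=m,\dots,1$. Replacing $P$ by $R^{-1}P$ and $\varphi$ by $R^{-1}\varphi(R\,\cdot)$ keeps $L$ and divides $C$ by $R$. For large $R$ we achieve the following:
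\begin{itemize}
\item $C\le\epsilon_0$, and every open unit ball meets $P$;
\item for every $z$ there is an $L$-bi-Lipschitz homeomorphism $f_z$ of $\rn$ with $|\varphi-f_z|<\epsilon_0$ on $B(z,5)$.
\end{itemize}
The second point follows from compactness. A sequence of maps which fix $0$ and satisfy \eqref{eq-qi} with $C\to0$ has a subsequence converging locally uniformly to an $L$-bi-Lipschitz embedding of $\rn$. That embedding is onto by invariance of domain.

\emph{Step 3: markers.} Choose $r$ by Lemma~\ref{lem-sep} for the distance $20$, and list the $r$-patches at points of $P$. Go through the list in order. At each stage select those points with the current patch which are at distance at least $1$ from all points selected before. Give each of them the least colour in $\{1,\dots,m\}$ not yet used within distance $20$.

Points with the same patch are more than $20$ apart, so they do not interfere, and $m$ colours suffice. As there are finitely many stages, the colour classes $N_1,\dots,N_m$ are locally derivable from $P$. Points of one colour are more than $20$ apart, and the open balls of radius $2$ about the selected points cover $\rn$.

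\emph{Step 4: gluing.} Let $U_i$ be the union of the balls $B(z,3-i/m)$ with $z\in N_1\cup\dots\cup N_i$. Thus $U_0=\emptyset$ and $U_m=\rn$. We construct locally bi-Lipschitz embeddings $\psi_i:U_i\to\rn$ such that $|\psi_i-\varphi|<\epsilon_i$ and $\psi_i-\varphi$ is \sP.

Given $\psi_{i-1}$, let $V$ be the union of the balls $B(z,3-i/m)$ with $z\in N_1\cup\dots\cup N_{i-1}$. For $z\in N_i$ put $K=\overline V\cap\overline{B(z,4)}$. The $\frac1m$-neighbourhood of $K$ lies in $U_{i-1}\cap B(z,5)$, where $|\psi_{i-1}-f_z|<2\delta(\epsilon_i)$. Step~1 gives an embedding $g_z$ of $B(z,4)$ which equals $\psi_{i-1}$ on $V\cap B(z,4)$ and satisfies $|g_z-\varphi|<\epsilon_i/2+\epsilon_0\le\epsilon_i$.

Measure the source from $z$ and the target from $\varphi(z)$. The data entering this construction then depend only on a patch of fixed radius at $z$. We make the same choices of $f_z$ and $g_z$ for equal patches.

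Define $\psi_i=\psi_{i-1}$ on $V$, and $\psi_i=g_z$ on $B(z,3-i/m)$ for $z\in N_i$. Then $\psi_i-\varphi$ is \sP, and $\psi_i=g_z$ on all of $U_i\cap B(z,4)$. If $\psi_i(x)=\psi_i(y)$, then $|x-y|\le L(2\epsilon_i+C)<1$. So $x$ and $y$ lie both in $V$ or both in one ball $B(z,4)$ with $z\in N_i$. Hence $x=y$, and the induction is complete.

The map $\psi=\psi_m$ is injective and proper, so it is a homeomorphism. It lies in $[\varphi]$. By finite local complexity its local bi-Lipschitz constants are uniformly bounded, so it is bi-Lipschitz. For $n\le3$ all the $\psi_i$ can be taken to be smooth embeddings.
\end{proof}

\subsection{Deforming back}
The set $\psi(P)$ may have lost information about $P$. We restore it by small displacements.

\begin{lemma}\label{lem-back}
Let $P$ be aperiodic and let $\psi$ be a shape change. There is a bi-Lipschitz diffeomorphism $\theta$ of $\rn$ such that $\theta\psi$ is an invertible shape change in $[\psi]$.
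\end{lemma}
\begin{proof}
Choose $R$ such that every open ball of radius $R/3$ meets $P$. Choose $R_1$ such that every point of $Q=\psi(P)$ has another point of $Q$ at distance less than $R_1$. Label $p\in P$ by the number $\ell(p)\in\{1,\dots,l\}$ of its $r$-patch. By Lemma~\ref{lem-sep} we can take $r\ge R$ so large that
\begin{itemize}
\item $\ell(p)$ determines $\psi(p+h)-\psi(p)$ for $|h|\le R$;
\item $\ell(p)\ne\ell(p')$ whenever $0<|\psi(p)-\psi(p')|\le R_1+2$.
\end{itemize}
Let $\chi$ be a bump function with $\chi(0)=1$ and small support. Put $t_i=\epsilon2^ie_1$ and
$$\theta(y)=y+\sum_{p\in P}\chi(y-\psi(p))\,t_{\ell(p)} .$$
For small $\epsilon>0$ this is a bi-Lipschitz diffeomorphism. The map $\psi'=\theta\psi$ differs from $\psi$ by a \sP\ function, and $\psi'(p)=\psi(p)+t_{\ell(p)}$.

Only finitely many $e\in Q-Q$ have $|e|\le R_1+2$. For small $\epsilon$ the vectors $e+t_i-t_j$, with such $e$ and with $i\ne j$, are pairwise distinct. So $\ell(p)$ can be read off from the difference between $\psi'(p)$ and any other point of $P'=\psi'(P)$ within distance $R_1+1$, and there is such a point.

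Suppose that $P'$ has the same large patch at $\psi'(p)$ and at $\psi'(\tilde p)$. Then $Q$, with its labels, has the same large patch at $\psi(p)$ and at $\psi(\tilde p)$. Let $p=p_0,p_1,\dots$ be a chain in $P$ with steps shorter than $R$, whose image under $\psi$ stays in that patch. By induction the points $\tilde p_i=p_i+\tilde p-p$ lie in $P$ and satisfy
$$\psi(\tilde p_i)-\psi(\tilde p)=\psi(p_i)-\psi(p),\qquad\ell(\tilde p_i)=\ell(p_i).$$
Every point of $P\cap B(p,s)$ is reached by a chain inside $B(p,s+R)$, and the roles of $p$ and $\tilde p$ can be exchanged. So for each $s$, sufficiently large equal patches of $P'$ give $B_s[P-p]=B_s[P-\tilde p]$.

It follows that $\psi'$ has the same increments on large balls about $p$ and $\tilde p$. Hence its inverse has the same increments on large balls about $\psi'(p)$ and $\psi'(\tilde p)$. Since $P'$ is relatively dense, $\psi'^{-1}$ is a shape map for $P'$.
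\end{proof}

\subsection{Homeomorphisms and homotopy equivalences}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implication (4)$\Rightarrow$(1), with the addendum for $n\le3$, follows from Theorem~\ref{thm-glue} and Lemma~\ref{lem-back}. For (1)$\Rightarrow$(2) take $\Phi_\psi$, and (2)$\Rightarrow$(3) is trivial. The statements about (5) are Theorem~\ref{thm-sign}.

It remains to prove (3)$\Rightarrow$(4). Let $H$ have class $\alpha$ and homotopy inverse $G$. By Lemma~\ref{lem-lift}, $GH(\omega)=\omega-s(\omega)$ with $s$ continuous, hence bounded. By aperiodicity
$$c_G\big(H(\omega),c_H(\omega,x)\big)=x+s(\omega-x)-s(\omega).$$
The linear bound on $c_G$ gives $|x|\le C(|c_H(\omega,x)|+1)$ for some $C$. By \eqref{eq-s}, $\varphi_H(y+x)-\varphi_H(y)$ differs from $c_H(P-y,x)$ by a bounded amount. So $\varphi_H$ is quasi-isometric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rigid}]
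Choose $\psi\in[H]$ as in Theorem~\ref{thm-main}(1). By \eqref{eq-s}, $\psi(x)=c_H(P,x)+s'(P-x)$ with $s'$ continuous on $\Om_P$. The map $H_1=H-s'$ is homotopic to $H$, and $H_1(P-x)=H(P)-\psi(x)$. Thus $F=H_1\Phi_\psi^{-1}$ sends $\psi(P)-y$ to $H(P)-y$, and so commutes with translations. As a homotopy equivalence it induces a bijection between the sets of orbits. By aperiodicity it is bijective on each orbit. Hence $F$ is a topological conjugacy.

With $q$ as in \eqref{eq-q}, the function $\psi-q$ is \sP\ on $P$. So $F$ maps $\Xi_{\psi(P)}$ into $\Xi_{P'}$ up to a locally constant translation. Two elements of a canonical transversal are close exactly when they agree on a large ball. By uniform continuity, patches of $F(\omega)$ are therefore determined by patches of $\omega$. This holds first on the transversal and then, by translation, everywhere.

Conversely, let $F(\omega)$ and $F(\omega')$ agree on a very large ball. By uniform continuity of $F^{-1}$, the patterns $\omega$ and $\omega'-v$ agree on a large ball for some small $v$. Then $F(\omega')$ and $F(\omega')-v$ agree on a ball which contains some of their points. Uniform discreteness forces $v=0$.
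\end{proof}

\section{Shape changes which cannot be smoothed}

Let $n\ge5$. We first construct one bi-Lipschitz map $f$ which carries an obstruction to smoothing. We then place copies of it, on all scales, in a repetitive pattern.

\subsection{The model map}
For $c\in(0,1)$ and $s\in(0,\infty]$, call a map \emph{$(c,s)$-regular} if every ball of radius $R\le s$ contains a ball of radius $cR$ on which the map is $C^2$ with second derivative bounded by $1/(cR)$.

\begin{prop}\label{prop-model}
There are a bi-Lipschitz homeomorphism $f$ of $\rn$, a compact set $A\subset B(0,\frac12)$ and a $c\in(0,1)$ with the following properties.
\begin{enumerate}
\item $f=\id$ outside $B(0,\frac12)$ and near $A$.
\item $f$ is $(c,\infty)$-regular.
\item For every neighbourhood $V$ of $A$ there is a $\delta>0$ for which there are no homeomorphisms $g_+,g_-$ of $\rn$, both $C^\infty$ or both piecewise linear, with
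$$g_+=g_-\ \text{on }V,\qquad |g_+-f|<\delta\ \text{ and }\ |g_--\id|<\delta\ \text{ on }B(0,1).$$
\end{enumerate}
\end{prop}

The idea of repeating covers of a torus infinitely often is taken from Siebenmann's construction of exotic homeomorphisms \cite{Si}.

\begin{proof}
\emph{Step 1: a self-similar homeomorphism.} Let $\T^k=\R^k/\Z^k$ and $M=\T^{n-1}\times\R$, with last coordinate $t$. Let $\gamma:S^3\to\mathrm{Top}/\mathrm O$ generate $\pi_3=\Z/2$. Choose a map $\T^2\times\R\to S^3$ of degree one which is constant outside a compact subset of $\{1<t<2\}$. Precompose it with the projection $M\to\T^2\times\R$ and follow it by $\gamma$. By Theorem~\ref{thm-KS} this defines a smooth structure $\Sigma_0$ on $M$ which is standard outside a compact subset of $\{1<t<2\}$.

Let $\Sigma_k$ be the pull-back of $\Sigma_0$ under the covering $x\mapsto3^kx$ of $M$. The non-standard parts of the $\Sigma_k$ are disjoint. We write sums for the structures which combine several of them.

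The structure $\Sigma_0+\Sigma_1$ is classified by $\gamma$ composed with a map $\T^2\times\R\to S^3$ of degree $1+9$. By Hopf's theorem, and since $10\gamma=0$, it is trivial relative to the complement of $\{\frac13<t<2\}$. So there is a diffeomorphism $h:M\to M_{\Sigma_0+\Sigma_1}$ which is isotopic to $\id$ with support in $\{\frac13<t<2\}$. Lifting the isotopy to $\rn$ gives a lift $\tilde h$ with bounded displacement.

The map $x\mapsto3^{-k}\tilde h(3^kx)$ descends to a diffeomorphism $h_k:M\to M_{\Sigma_k+\Sigma_{k+1}}$. It is supported in $\{3^{-k-1}<t<2\cdot3^{-k}\}$ and has displacement $O(3^{-k})$. For $k$ of one parity these supports are disjoint. Hence
$$a=\prod_{k\ge0\text{ even}}h_k,\qquad b=\prod_{k\ge1\text{ odd}}h_k$$
are homeomorphisms of $M$, isotopic to $\id$ with support in $\{0\le t\le2\}$. On $\{t>0\}$, the map $a$ is a diffeomorphism from the standard structure to $\Sigma_0+\Sigma_1+\Sigma_2+\cdots$, and $b$ is a diffeomorphism from $\Sigma_0$ to that same structure. So $F=b^{-1}a:M\to M_{\Sigma_0}$ is a diffeomorphism off the torus $S=\{t=0\}$. It is the identity for $t\le0$.

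The map $F$ sends $\{t\le\frac13\}$ into $\{t\le\frac23\}$, where $\Sigma_0$ is standard. On $\{t\le\frac13\}$ its lift satisfies $\tilde F(x/9)=\tilde F(x)/9$. Compactness of $\{\frac1{27}\le t\le\frac13\}\subset M$ and scaling give
\begin{equation}\label{eq-F}
\|DF\|\le C,\quad\|(DF)^{-1}\|\le C,\quad\|D^2F\|\le C/t\qquad(0<t\le\tfrac13).
\end{equation}
In particular $F$ is bi-Lipschitz near $S$.

\emph{Step 2: transfer to $\rn$.} Embed $\T^{n-3}$ as a smooth hypersurface in $\R^{n-2}$. Let $\T^{n-3}\times D^3$ be its tubular neighbourhood in $\R^{n-2}\times\R^2$, with the product framing. Embed $\T^2\times[-1,3]$ in the interior of $D^3$. This places $\{-1\le t\le3\}\subset M$ in $\rn$. Extend $F$ by the identity, and extend $\Sigma_0$ by the standard structure $\std$ to a structure $\Theta$ on $\rn$.

The structure $\Theta$ is classified by $\gamma$ composed with the Pontryagin--Thom map $S^n\to S^3$ of the framed submanifold $\T^{n-3}$. That map is the double suspension of a map $S^{n-2}\to S^1$ and so is null-homotopic. Hence there is a compactly supported diffeomorphism $G:\rn_\Theta\to\rn$.

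Put $f_1=GF$. This is a compactly supported bi-Lipschitz homeomorphism and a diffeomorphism off $S$. By \eqref{eq-F} it satisfies $\|D^2f_1(x)\|\le C'/\dist(x,S)$.

Let $D_+=\{\mathrm{pt}\}\times D^3$ and $A=\partial D_+$. The structure $f_1^*\std=F^*\Theta$ is isotopic to $\Theta$ by an isotopy fixed near $A$. So its class $\kappa\in H^3(\rn,A;\Z/2)$ takes the value $1$ on $D_+$.

Near $A\cong S^2$ the map $f_1$ is an orientation preserving smooth embedding. Any two smooth embeddings of $S^2$ in $\rn$, $n\geq5$, are smoothly isotopic \cite{Hae}, and $\pi_2(SO(n-2))=0$. By isotopy extension and uniqueness of tubular neighbourhoods, there is a compactly supported diffeomorphism $G'$ of $\rn$ such that $f=G'f_1$ is the identity near $A$. We have $f^*\std=f_1^*\std$.

Complete $D_+$ to a smoothly embedded $3$-sphere $Y=D_+\cup D_-$ with $D_+\cap D_-=A$. Conjugate by a homothety so that $Y$ and the support of $f$ lie in $B(0,\frac12)$. This gives (1). As $S$ is a compact smooth hypersurface, there is a $c_1>0$ such that every ball of radius $R$ contains a ball of radius $c_1R$ at distance at least $c_1R$ from $S$. Together with the bound on the second derivative this gives (2).

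\emph{Step 3: the obstruction.} We may assume that $f=\id$ on $V$. Choose open neighbourhoods $N_\pm\subset B(0,1)$ of $D_\pm$ with $N_+\cap N_-\subset V$, and put $N=N_+\cup N_-$. Let $\Gamma:N\to\rn$ be the local homeomorphism equal to $f$ on $N_+$ and to $\id$ on $N_-$. The structure $\Theta'=\Gamma^*\std$ is standard near $D_-$ and equals $f^*\std$ near $D_+$. So $\kappa(\Theta')$ takes the value $1$ on $Y$.

Suppose that $g_\pm$ are as in (3), and let $g$ equal $g_\pm$ on $N_\pm$. Fix, independently of $\delta$, open neighbourhoods $N_\pm'$ of $D_\pm$ with compact closure in $N_\pm$. Fix also an open neighbourhood $N''$ of $Y$ with compact closure in $N_+'\cup N_-'$. Put $j=f^{-1}g_+$ on $N_+'$ and $j=g_-$ on $N_-'$.

For small $\delta$, these formulas send $N'_\pm$ into $N_\pm$. They agree on the overlap, because there $g_+=g_-$ takes values in $V$. Thus $j$ is well defined, $\Gamma j=g$ and $|j-\id|=O(\delta)$. Two sufficiently close points of $N''$ lie in a common $N_\pm'$, so $j$ is injective on $N''$.

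By Theorem~\ref{thm-EK}, for small $\delta$ the map $j$ agrees on an open neighbourhood $W$ of $Y$ with a homeomorphism of $N$ isotopic to $\id$. Hence the structure $g^*\std=j^*\Theta'$ on $W$ has $\kappa\ne0$. But $\id:W\to W_{g^*\std}$ is $C^\infty$ if $g$ is, and piecewise linear if $g$ is. This contradicts Theorem~\ref{thm-KS}(3).
\end{proof}

\subsection{A repetitive pattern}
Let $L$ be a bi-Lipschitz constant for $f$ and put $f_\lambda(x)=\lambda f(x/\lambda)$. Each $f_\lambda$ is $(c,\infty)$-regular. The next lemma inserts copies of $f_\lambda$ into a given map with almost no loss in the Lipschitz constant. It uses the familiar device of a slow logarithmic twist.

\begin{lemma}\label{lem-insert}
Given $\lambda\ge1$ and $\epsilon>0$, there are numbers $\rho,R\ge\lambda$, an integer $N\geq1$ and an operation $g\mapsto Ig$ on orientation preserving $(L+1)$-bi-Lipschitz homeomorphisms of $\rn$ with the following properties.
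\begin{enumerate}
\item If $g$ is $L'$-bi-Lipschitz with $L\le L'\le L+1$, then $Ig$ is an orientation preserving $(L'+\epsilon)$-bi-Lipschitz homeomorphism, and $|Ig-g|\le2(L+1)\rho$.
\item If $v\in N\Z^n$ and $g(y+v)=g(y)+v$ for all $y\in B(x,3\rho)$, then $Ig(x+v)=Ig(x)+v$.
\item If $g$ is $(c,R)$-regular, then $Ig$ is $(c,\lambda)$-regular, and every ball of radius $R$ contains a point $z\in\Z^n$ such that $Ig(z+x)=g(z)+f_\lambda(x)$ for $|x|\le10\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each matrix $M$ with $\det M>0$ fix a polar decomposition $M=e^XQ$, with $X$ skew, $\|X\|\le\pi$ and $Q$ positive definite. Put $M_t=e^{tX}Q^t$ for $0\le t\le1$. If $\|M^{\pm1}\|\le L'$, then $\|M_t^{\pm1}\|\le L'$, and the first two $t$-derivatives of $M_t$ are bounded in terms of $L$.

Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Let $K\ge1$ and $\delta>0$ be parameters, and put
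$$\rho=20\lambda e^K,\quad \tau(x)=\beta\Big(\frac1K\log\frac{|x|}{10\lambda}\Big),\quad \chi(x)=\beta\Big(2-\frac{2|x|}{\rho}\Big).$$
Take an integer $N>4\rho$. Call $z\in N\Z^n$ \emph{good} if $g$ is $C^2$ on $B(z,2\rho)$ with $\|D^2g\|\le\delta$ there. For good $z$ put $M=Dg(z)$ and
$$Ig(z+x)=\begin{cases}g(z)+f_\lambda(x),&|x|\le10\lambda,\\
g(z)+M_{\tau(x)}x,&10\lambda\le|x|\le\rho/2,\\
\chi(x)\big(g(z)+Mx\big)+(1-\chi(x))\,g(z+x),&\rho/2\le|x|<2\rho.\end{cases}$$
Elsewhere put $Ig=g$. The formulas agree near the interfaces, and $Ig=g$ outside the balls $B(z,\rho)$. Property (2) and the bound on $|Ig-g|$ follow directly.

In the second zone the derivative differs from $M_{\tau(x)}$ by $O(1/K)$, and the second derivative is $O(1/(K\lambda))$. In the third zone the derivative differs from $M$ by $O(\delta\rho)$, and the second derivative is $O(\delta)$. The implied constants depend only on $n$ and $L$. Choose $K$ large and then $\delta$ small, so that
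\begin{equation}\label{eq-I}
\|(D\,Ig)^{\pm1}\|<L'+\epsilon,\qquad\|D^2Ig\|\le1/\lambda\qquad\text{for }\lambda\le|x|<2\rho .
\end{equation}
Then $Ig$ is a proper local homeomorphism of $\rn$, hence a homeomorphism. It is locally, and therefore globally, $(L'+\epsilon)$-bi-Lipschitz. It preserves orientation because it equals $g$ on an open set. This proves (1).

Choose $R$ with $cR\ge\max(1/\delta,\,2\rho+N\sqrt n)$. If $g$ is $(c,R)$-regular, every ball of radius $R$ then contains a good point. It remains to check the regularity of $Ig$ on a ball $B$ of radius at most $\lambda$.

If $B$ misses all $B(z,\rho)$ with $z$ good, then $Ig=g$ on $B$ and we use the regularity of $g$. If $B$ meets some $B(z,\lambda)$ with $z$ good, it lies in the first zone and we use the regularity of $f_\lambda$. In the remaining case \eqref{eq-I} holds on all of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exotic}]
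Choose $\sigma\in(0,\frac14)$ such that $f=\id$ on the $2\sigma$-neighbourhood of $A$. Let $V$ be the $\sigma$-neighbourhood of $A$. We define integers $\lambda_j$ recursively, and let $\rho_j,R_j,N_j,I_j$ be given by Lemma~\ref{lem-insert} for $\lambda_j$ and $\epsilon=2^{-j}$. We require that $\lambda_j$ be a multiple of $N_i$ and at least $R_i$ for all $i<j$, and that
\begin{equation}\label{eq-lambda}
2(L+1)\sum_{i<j}\rho_i+2\sqrt n\le\sigma\lambda_j/j .
\end{equation}

Put $v_j=4\lambda_je_1$. For $u:\Z^n\to\Z^n$ call $z\in\Z^n$ a \emph{$j$-test} if there is a $w\in\Z^n$ such that, for all $x\in\Z^n$ with $|x|\le2\lambda_j$,
\begin{align}
|u(z+x)-w-f_{\lambda_j}(x)|&\le\lambda_j/j,\label{t1}\\
|u(z+v_j+x)-w-v_j-x|&\le\lambda_j/j,\label{t2}\\
u(z+v_j+x)&=u(z+x)+v_j\quad\text{if }x\in\lambda_jV.\label{t3}
\end{align}
This condition depends on only finitely many increments of $u$.

Let $g^k=I_1I_2\cdots I_k(\id)$, and let $u^k$ be the coordinatewise integer part of $g^k$ on $\Z^n$. By Lemma~\ref{lem-insert} all maps occurring in this composition are $(L+1)$-bi-Lipschitz, and the map to which $I_j$ is applied is $(c,R_j)$-regular. So just after the application of $I_j$, every ball of radius $R_j$ contains a point $z\in\Z^n$ at which the current map $g$ satisfies
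$$g(z+x)=y+f_{\lambda_j}(x)\qquad(|x|\le10\lambda_j)$$
for some $y\in\rn$. In particular $g(z+v_j+x)=y+v_j+x$ for $|x|\le2\lambda_j$. Also $g(z+v_j+x)=g(z+x)+v_j$ whenever $x/\lambda_j$ lies in the $2\sigma$-neighbourhood of $A$.

By Lemma~\ref{lem-insert}(1), the operations $I_{j-1},\dots,I_1$ move values by at most $2(L+1)\sum_{i<j}\rho_i$. By Lemma~\ref{lem-insert}(2) and \eqref{eq-lambda}, they preserve the last identity on $\lambda_jV$. Hence $z$ is a $j$-test for $u^k$, with $w$ the integer part of $y$.

Let $\mathcal X$ be the set of all $u:\Z^n\to\Z^n$, modulo additive constants, which satisfy \eqref{eq-qi} with constants $L+1$ and $\sqrt n$ and have, for every $j$, a $j$-test in every ball of radius $R_j$. Label $z\in\Z^n$ by $\ell(z)=(u(z+e_i)-u(z))_{i}$. This identifies $\mathcal X$ with a subshift over a finite alphabet. It is non-empty, since it contains the limit points of the $u^k$.

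Choose $u$ in a minimal subset of $\mathcal X$. Assign distinct numbers $t_\ell\in(0,\frac14)$ to the labels and put
$$P=\{z,\ z+t_{\ell(z)}e_1: z\in\Z^n\},\qquad\varphi(x)=\sum_{z\in\Z^n}\chi(x-z)\,u(z),$$
where $\chi$ is a bump function whose integer translates sum to $1$. The lattice and its labels can be read off locally from $P$. So $P$ is a repetitive pattern and $\varphi$ is a quasi-isometric shape map for it.

We check that $P$ is aperiodic. By repetitivity it suffices to exclude a period $v\ne0$ of $P$ itself. Such a period lies in $\Z^n$, and $u(x+v)-u(x)$ is a constant $v'$. Rescaling \eqref{t1} and letting $j\to\infty$ gives $f(x+sv)-f(x)=sv'$ whenever both points lie in $B(0,2)$. As $f=\id$ outside $B(0,\frac12)$, we get $v'=v$ and then $f=\id$. This contradicts Proposition~\ref{prop-model}(3). Thus $\alpha=[\varphi]$ satisfies (1)--(5) of Theorem~\ref{thm-main}.

Suppose that $\psi\in\alpha$ is a shape change which is $C^\infty$ or piecewise linear. For a $j$-test $z$ put
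$$g_+(x)=\frac{\psi(z+\lambda_jx)-w}{\lambda_j},\qquad g_-(x)=\frac{\psi(z+v_j+\lambda_jx)-w-v_j}{\lambda_j}.$$
Since $\psi-\varphi$ is bounded, \eqref{t1} and \eqref{t2} show that $g_+\to f$ and $g_-\to\id$ uniformly on $B(0,1)$ as $j\to\infty$. Since $\psi-\varphi$ is equivariant with a fixed range, \eqref{t3} shows that $g_+=g_-$ on the $\sigma/2$-neighbourhood of $A$ for large $j$. This contradicts Proposition~\ref{prop-model}(3).
\end{proof}

\begin{remark}
Repetitivity cannot be omitted from the implication (5)$\Rightarrow$(4). Let $u$ be the integer part of the Lipschitz map $x\mapsto x^2/|x|$ on $\Z^2\subset\mathbb C$. Build $P$ and $\varphi$ as above, adding to the labels a configuration from a subshift on which $\Z^2$ acts freely. All blow-downs of $\varphi$ have Jacobian $2$, so $\det C_\mu([\varphi])=2$ for all ergodic $\mu$ by Lemma~\ref{lem-linear}. But $\varphi(x)-\varphi(-x)$ is bounded.
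\end{remark}

\section{Cohomological interpretation}

Let $P$ be aperiodic and repetitive, and write $\alpha=(\alpha_1,\dots,\alpha_n)$. The product $\alpha_1\cup\dots\cup\alpha_n\in\check H^n(\Om_P,\R)$ is represented by $\det D\varphi\;dx_1\wedge\dots\wedge dx_n$. If condition (5) holds, the argument of Lemma~\ref{lem-qr} shows that convolution with a wide enough bump function makes this form nowhere zero. Convolution does not change its class. Conversely, a nowhere vanishing representative gives (5) by Lemma~\ref{lem-linear}, because exact forms have mean zero.

Theorem~\ref{thm-main} therefore says that \emph{$\alpha$ belongs to an invertible deformation if and only if $\alpha_1\cup\dots\cup\alpha_n$ is represented by a \sP\ volume form.} For $n=1$ this is the classical description by positive and negative classes. For a uniquely ergodic hull it is the criterion of Julien and Sadun.

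It is essential that (5) refers only to ergodic measures. Suppose that $C_\mu(\alpha)$ is invertible for every invariant probability measure. These matrices form a compact convex set, which then has a convex neighbourhood consisting of invertible matrices. The derivative of a sufficiently wide mollification of $\varphi$ takes its values in that neighbourhood, so the mollification is a diffeomorphism. It follows that in the examples of Theorem~\ref{thm-exotic} some non-ergodic measure has a singular matrix, although the class is realised.

Two questions about smoothness remain open. We do not know whether, for $n=4$, every realised class contains a diffeomorphism. Also, Theorem~\ref{thm-exotic} concerns one homotopy class of homeomorphisms, and we do not know whether its two hulls are related by some other homeomorphism which is smooth along orbits.

\end{document}
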